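# Initial semantics for higher-order presentations through cardinality bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahrens, Hirschowitz, Lafont and Maggesi specify a monad on sets by a 2-signature $(\Sigma,E)$, where $\Sigma$ describes binding operations and $E$ is a family of equations. They prove that an initial model exists when $\Sigma$ is algebraic and the equations are elementary.

We weaken both hypotheses. On $\Sigma$ we impose a condition, called "tameness", which involves only cardinalities and surjections. It requires no strength, no preservation of colimits of chains, and no bound on arities. The equations may have arbitrary sources, and we only ask that their targets be "separated". We prove that such a 2-signature has an initial model as soon as it has a model.

Both conditions come with converses. For a signature obtained by applying an arbitrary functor to binding arguments, tameness is necessary. The separated targets are exactly those whose satisfiable equations always present quotient monads.

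The result covers conditional equations, subquotients of algebraic signatures, and binders of unbounded arity.

## 1 Introduction

This paper concerns the existence of monads specified by binding operations and equations. In the framework of [5], the operations are described by a *1-signature* $\Sigma$, which assigns to each monad $R$ on $\mathsf{Set}$ a module $\Sigma(R)$ of arguments. An equation is a pair of module morphisms $U(R)\rightrightarrows T(R)$, natural in the model $R$. For the lambda calculus, $\Sigma(R)(X)=R(X)^2+R(X+1)$, and $\beta$ and $\eta$ are two such equations. The main theorem of that paper [5, Theorem 32] gives an initial model under three assumptions:

- $\Sigma(R)$ is a sum of finite products of the modules $R(-+n)$;
- each source $U$ preserves surjections;
- each target is one of the modules $R(-+n)$.

Natural specifications violate these assumptions. Consider the rule which makes a fixpoint operator compute *least* fixpoints:
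$$t[*\mapsto u]\le u\quad\Longrightarrow\quad \mathsf{fix}(t)\le u .$$
Its source consists of the pairs $(t,u)$ satisfying the premise, and does not preserve surjections. One may also want operations defined only on some arguments, or binders taking arbitrarily large sets of arguments.

For such operations, the two usual constructions meet obstacles. Taking a quotient of the syntax may fail, because identifying terms can create new arguments for the operations (Example 9). Transfinite iteration is normally shown to converge using preservation of colimits of chains, which we do not wish to assume.

Our problem is thus to find a condition on a general 1-signature under which all reasonable equations can be imposed. We answer it by counting. Call a functor $M$ *$\lambda$-small* if $|M(\lambda)|\le\lambda$. Consider an assignment $R\mapsto\Phi(R)$ with two properties:

1. it sends $\lambda$-small monads to $\lambda$-small functors;
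2. on morphisms between such monads, it preserves surjectivity at $\lambda$.

We call $\Sigma$ *tame* if it embeds into such a $\Phi$ for arbitrarily large $\lambda$. We call a target *separated* if it preserves nonempty jointly injective families. Our main result (Theorem 11) is the following.

> If $\Sigma$ is tame and the equations of $E$ have separated targets, then $(\Sigma,E)$ has an initial model if and only if it has a model.

Its proof rests on a diagonal argument showing that the cardinality bound forces enough continuity (Proposition 19).

We then prove two converses. For signatures of the form $F\big((R(-+K_j))_j\big)$, with $F$ an arbitrary functor, tameness is equivalent to the existence of an initial model (Theorem 12). Separatedness is also characterized by an initiality property (Theorem 13).

In [5, Section 6.2] it is asked whether the existence of initial models for presentable 1-signatures can be recovered from the theory of 2-signatures. It is a special case of Theorem 11. On the other hand, we show that it cannot be obtained by the translation into algebraic 2-signatures used there (Proposition 20).

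**Foundations and scope.** We work in ZFC with one universe. Sets and cardinals are small, while classes and families may be large unless stated otherwise. Like [5], we treat untyped syntax. Unlike [5], we use the axiom of choice throughout, and our proofs are not computer-checked.

**Related work.** Initial semantics for binding signatures goes back to Fiore, Plotkin and Turi [11]. Fiore and Hur [9, 10] add equations, using functors that preserve colimits of chains. Presentable 1-signatures are treated in [6]. Hirschowitz, Hirschowitz and Lafont [13] extend [5] to simple types and to finitary pointed strong endofunctors. Lamiaux and Ahrens [15] treat $\omega$-cocontinuous signatures with strength, without equations, and point out that signatures given by modules lack a general initiality theorem. Accessible operations and equations can also be handled through Ulmer's bialgebras; see Forsman [12].

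Several of these works allow other base categories, but all restrict the signature by an arity or continuity assumption. Section 6.3 shows that their untyped finitary setting is covered by our theorem.

Cardinality conditions are classical in the absence of binding. They govern free monads (Trnková, Adámek, Koubek and Reiterman [17]), coproducts of monads (Adámek, Bowler, Levy and Milius [3]) and colimits of monads (Adámek [2]). There the operations form a fixed endofunctor, whereas here they depend on the monad being constructed.

We borrow two ideas from that literature. The idea that a cardinality bound on a set functor forces continuity, by way of almost disjoint families, comes from Koubek [14] and Adámek, Milius and Velebil [4]. Large limits of monads that are small at each set appear in the proof of [2, Theorem 3.7].

## 2 Signatures and their models

In this section, we recall the notions of [5, 6] and fix notation.

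A **monad** $R$ on $\mathsf{Set}$ has variables $\eta:X\to R(X)$ and a substitution $t[\sigma]\in R(Y)$, for $t\in R(X)$ and $\sigma:X\to R(Y)$, subject to the usual laws. Monads form a category $\mathsf{Mon}$. An **$R$-module** is a functor $M:\mathsf{Set}\to\mathsf{Set}$ with a natural, unital and associative substitution $t[\sigma]\in M(Y)$, for $t\in M(X)$ and $\sigma:X\to R(Y)$. Module morphisms are also called **linear** maps.

We write $I$ for the identity functor. Injectivity, surjectivity, subobjects and quotients are always understood componentwise.

A **1-signature** $\Sigma$ assigns to each monad $R$ an $R$-module $\Sigma(R)$. It also assigns functorially to each $f:R\to S$ a natural transformation $\Sigma(f)$ such that $\Sigma(f)(t[\sigma])=\Sigma(f)(t)[f\sigma]$. Limits and colimits of 1-signatures are computed pointwise. We use the following examples.

| Data | Value at $R$ and $X$ | Name |
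|---|---|---|
| none | $R(X)$ | $\Theta$ |
| a set $K$ | $R(X+K)$ | $\Theta^{(K)}$, or $\Theta'$ if $K=\{*\}$ |
| a functor $F$, a 1-signature $\Psi$ | $F(\Psi(R)(X))$ | $F\cdot\Psi$ |
| 1-signatures $\Sigma,\Psi$ | $\Sigma(R)(\Psi(R)(X))$ | $\Sigma\cdot\Psi$ |

A 1-signature is **algebraic** if it is a small coproduct of finite products of the $\Theta^{(n)}$, $n\in\mathbb N$. It is **presentable** if it is a quotient of an algebraic one.

A **model** of $\Sigma$ is a monad $R$ with a linear map $r:\Sigma(R)\to R$, its **action**. A morphism $(R,r)\to(S,s)$ is a monad morphism $f$ with $fr=s\Sigma(f)$. The constant monad $1$ carries the terminal model.

A **$\Sigma$-module** is defined like a 1-signature, with models of $\Sigma$ in place of monads. Thus every 1-signature is a $\Sigma$-module. An **equation** is a pair $e_1,e_2:U\to T$ of linear maps between $\Sigma$-modules, natural in the model. We call $U$ its **source** and $T$ its **target**. A model satisfies the equation if $e_1$ and $e_2$ agree at that model.

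A **2-signature** is a pair $(\Sigma,E)$ with $E$ a family of equations. Its models are the models of $\Sigma$ satisfying $E$. It is **satisfiable** if it has a model, and **effective** if it has an initial model. We identify $\Sigma$ with $(\Sigma,\emptyset)$.

An equation is **elementary** if its source preserves surjections and its target is some $\Theta^{(n)}$. A 2-signature is **algebraic** if its 1-signature is algebraic and its equations are elementary.

We use the following facts without further mention.

- Every functor on $\mathsf{Set}$ preserves surjections and injections with nonempty domain, since these split.
- A monad preserves all injections. Indeed, if $R(\emptyset)\ne\emptyset$, substituting a closed term for every variable retracts $R(X)$ onto $R(\emptyset)$.
- The image of a monad morphism is a submonad, since substitutions lift along surjections.

A **submodel** of $(R,r)$ is a submonad $\iota:S\hookrightarrow R$ such that $r\Sigma(\iota)$ takes values in $S$. It carries a unique action making $\iota$ a morphism of models. A model is **minimal** if it has no proper submodel.

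**Lemma 1.** *Let $\Sigma$ be any 1-signature.*

1. *Small products of models exist and are computed pointwise.*
2. *Every model has a least submodel, and this submodel is minimal.*
3. *There is at most one morphism from a minimal model to any given model.*

*Proof.* (1) The product monad, with projections $\pi_i$, has the action with components $r_i\Sigma(\pi_i)$.

(2) Let $\iota:S\hookrightarrow R$ be the intersection of all submodels. As $\iota$ factors through each of them, $r\Sigma(\iota)$ takes values in each of them. So $S$ is a submodel. It is minimal because a submodel of $S$ is a submodel of $R$.

(3) Let $f,g:(R,r)\to(S,s)$, and let $\iota$ be the inclusion of the submonad where they agree. Then
$$fr\Sigma(\iota)=s\Sigma(f\iota)=s\Sigma(g\iota)=gr\Sigma(\iota).$$
So this submonad is a submodel, and it equals $R$ if $R$ is minimal. ∎

## 3 Tame 1-signatures

In this section, we introduce our hypothesis on operations. Throughout the paper, $\lambda$ is an infinite cardinal, identified with its initial ordinal.

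A functor $M:\mathsf{Set}\to\mathsf{Set}$ is **$\lambda$-small** if $|M(\lambda)|\le\lambda$. A natural transformation $\alpha$ is **$\lambda$-surjective** if $\alpha_\lambda$ is surjective. A set $X$ with $0<|X|\le\lambda$ is a retract of $\lambda$. For such $X$, the two conditions therefore imply that $|M(X)|\le\lambda$ and that $\alpha_X$ is surjective, respectively.

A **parametric functor** is a functor $\Phi:\mathsf{Mon}\to[\mathsf{Set},\mathsf{Set}]$. Every 1-signature has an underlying parametric functor.

**Definition 2.** A parametric functor $\Phi$ is **$\lambda$-nice** if:

- (N1) $\Phi(R)$ is $\lambda$-small for every $\lambda$-small monad $R$;
- (N2) $\Phi(f)$ is $\lambda$-surjective for every $\lambda$-surjective morphism $f$ between $\lambda$-small monads.

**Definition 3.** A parametric functor, or a 1-signature, is

- **$\lambda$-tame** if it embeds, as a parametric functor, into a $\lambda$-nice one;
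- **tame** if it is $\lambda$-tame for arbitrarily large $\lambda$;
- **ranked** if, for some infinite $\kappa$, it is $\lambda$-tame whenever $\lambda^\kappa=\lambda$.

Ranked implies tame, since $(2^\nu)^\kappa=2^\nu$ for all $\nu\ge\kappa$. A tame 1-signature need not itself preserve surjections.

**Proposition 4.**

1. *$\Theta$ is $\lambda$-nice. So is the constant assignment $R\mapsto F$, for any $\lambda$-small functor $F$.*
2. *The $\lambda$-nice parametric functors are closed under quotients, coproducts of at most $\lambda$ terms, and products indexed by a set $J$ with $\lambda^{|J|}\le\lambda$.*
3. *If $\Phi$ and $\Psi$ are $\lambda$-nice and $\Psi(R)(\lambda)$ is never empty, then $R\mapsto\Phi(R)\cdot\Psi(R)$ is $\lambda$-nice.*
4. *The $\lambda$-tame parametric functors are closed under subobjects and under the operations in (2).*
5. *The ranked ones are closed under subobjects, quotients, small limits and small colimits.*

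*Proof.* Item (1) is immediate. Item (2) holds because these operations on sets preserve surjections and the bound $\lambda$.

(3) Let $R$ be $\lambda$-small and put $Y=\Psi(R)(\lambda)$. Then $0<|Y|\le\lambda$, so $|\Phi(R)(Y)|\le\lambda$. For $f:R\to S$ as in (N2), the map to consider is $\Phi(S)(\Psi(f)_\lambda)\circ\Phi(f)_Y$. Both factors are surjective.

(4) Subobjects are clear, and products and coproducts preserve injections. Let $\Sigma\subseteq\Phi$ with $\Phi$ $\lambda$-nice, and let $\Sigma\to\Psi$ be surjective. The pushout $\Phi+_\Sigma\Psi$ is a quotient of $\Phi$, hence $\lambda$-nice. It contains $\Psi$, because injections of sets are stable under pushout.

(5) Given a small diagram, take $\kappa$ above its size and above the cardinals witnessing that its objects are ranked. Its limit is a subobject of a product, and its colimit is a quotient of a coproduct. Now apply (4). ∎

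**Example 5.** By (1) and (3), $\Theta^{(K)}$ is $\lambda$-nice for all $\lambda\ge|K|$. Hence algebraic and presentable 1-signatures are ranked. So are their subsignatures, and their variants with infinitely many arguments or bound variables.

Again by (1) and (3), the signature $\Theta\cdot\Theta$ of explicit flattening [16] is $\lambda$-nice for all $\lambda$. So is the parametric functor sending $R$ to the constant functor with value $R(\omega)$.

## 4 2-signatures with separated equations

In this section, we introduce our hypothesis on equations, state the main theorem, and prove its converses.

### 4.1 Separated equations

**Definition 6.** A family $(f_i:R\to R_i)_i$ of morphisms of monads or of models is **separating** if it is nonempty and jointly injective at every set.

A $\Sigma$-module or a 1-signature is **separated** if it sends separating families to jointly injective families. An equation is **separated** if its target is.

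A class of models is **closed** if it contains the domain of every separating family whose codomains it contains.

**Example 7.** Each $\Theta^{(K)}$ is separated. Separated $\Sigma$-modules are closed under products and subobjects. They are also closed under coproducts: two elements identified by a nonempty family must lie in the same summand. So every algebraic 1-signature is a separated target, and every elementary equation is separated.

The next statement is a version of the classical description of implicational classes [7].

**Proposition 8.** *A class $\mathcal K$ of models of $\Sigma$ is closed if and only if it is the class of models of a family of separated equations.*

*Proof.* Let $e_1,e_2:U\to T$ be a separated equation, satisfied by the codomains of a separating family $(f_i:R\to R_i)$. For $u\in U(R)(X)$ and every $i$,
$$T(f_i)(e_1u)=e_1(U(f_i)u)=e_2(U(f_i)u)=T(f_i)(e_2u).$$
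Hence $e_1u=e_2u$, and $R$ satisfies the equation.

Conversely, let $\mathcal K$ be closed, and let $\mathcal F_R$ be the family of all morphisms from $R$ to members of $\mathcal K$. Then $R\in\mathcal K$ if and only if $\mathcal F_R$ is separating.

Let $U(R)\subseteq R^2$ consist of the pairs identified by every member of $\mathcal F_R$. Let $V(R)$ be $1$ if $\mathcal F_R$ is empty, and $\emptyset$ otherwise. Both are $\Sigma$-modules, since precomposition with a morphism $R\to S$ maps $\mathcal F_S$ into $\mathcal F_R$. The two projections $U\rightrightarrows\Theta$ agree at $R$ exactly when $\mathcal F_R$ is jointly injective. The two constant maps $V\rightrightarrows1+1$ agree at $R$ exactly when $\mathcal F_R$ is nonempty. ∎

### 4.2 Initial semantics

We start with two satisfiable 2-signatures that are not effective. The first shows that assuming $\Sigma$ effective is not enough, even for elementary equations.

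Call $m\in R(\{x,y\})$ a **mean** if $m(x,y)=m(y,x)$ and $m(x,x)=x$. Monad morphisms preserve means. So there is a 1-signature $N$ with $N(R)=1$ if $R$ has a mean, and $N(R)=\emptyset$ otherwise.

**Example 9.** Let $\Sigma=\Theta^2+N\times(\mathcal P\cdot\Theta)$, where $\mathcal P$ is the powerset functor. The monad of binary trees has no mean, so it is an initial model of $\Sigma$. Let $E$ say that the binary operation is commutative and idempotent.

For an ordinal $\gamma$, put $Y=\gamma+1$. Define $s:\mathcal P(Y)\to Y$ by $s(Y)=\gamma$, and $s(Z)=\min(Y\setminus Z)$ for $Z\neq Y$. Applying $\max$ and $s$ pointwise makes the continuation monad $X\mapsto Y^{(Y^X)}$ a model of $(\Sigma,E)$.

An initial model $B$ of $(\Sigma,E)$ would have a mean, and hence an action of $\mathcal P\cdot\Theta$. The image $W$ of $B(\emptyset)\to Y$ would then satisfy $s(W)\in W$, which forces $W=Y$. This is impossible for large $\gamma$.

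**Example 10.** Let $\Sigma$ consist of four constants $a,b,c,d$. Impose the equation $\{a,b\}=\{c,d\}$, whose target is $\mathcal P_{\mathrm{fin}}\cdot\Theta$. Every model satisfies $a=c$ or $a=d$. Each of these equalities fails in some model carried by $X\mapsto X+2$. Hence no model is initial.

**Theorem 11.** *Let $\Sigma$ be a tame 1-signature and $E$ any family of separated equations. Then $(\Sigma,E)$ is effective if and only if it is satisfiable. In that case, its initial model is minimal, and it is $\lambda$-small for every $\lambda$ such that $\Sigma$ is $\lambda$-tame.*

We prove Theorem 11 in Section 5.

If all targets are products of modules $\Theta^{(K)}$, the terminal model satisfies $E$. Then $(\Sigma,E)$ is effective for every tame $\Sigma$, whatever the sources. By Examples 5 and 7, this includes [5, Theorem 32].

### 4.3 Sharpness of the hypotheses

Let $(K_j)_{j\in J}$ be a small family of sets, and let $F:\mathsf{Set}^J\to\mathsf{Set}$ be any functor. We obtain a 1-signature
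$$\Sigma_F(R)(X)=F\big((R(X+K_j))_{j\in J}\big).$$
All algebraic 1-signatures have this form. Write $\bar\lambda$ for the constant family $(\lambda)_{j\in J}$.

**Theorem 12.** *The following are equivalent:*

1. *$|F(\bar\lambda)|\le\lambda$ for arbitrarily large $\lambda$;*
2. *$\Sigma_F$ is tame;*
3. *every satisfiable $(\Sigma_F,E)$ with separated equations is effective;*
4. *$\Sigma_F$ is effective.*

*Proof.* (1)⇒(2). Take $\lambda$ as in (1), with $\lambda\ge|K_j|$ for all $j$. If $R$ is $\lambda$-small, then $(R(\lambda+K_j))_j$ is a retract of $\bar\lambda$, which gives (N1). If $f$ is $\lambda$-surjective, then $(f_{\lambda+K_j})_j$ is a split epimorphism, which gives (N2).

(2)⇒(3) is Theorem 11. For (3)⇒(4), take $E$ empty.

(4)⇒(1). We use the analogue of Lambek's lemma in [6, Section 5.1]: for the initial model $(R,r)$ of any 1-signature $\Sigma$, the map $[\eta,r]:I+\Sigma(R)\to R$ is invertible. Let $X$ be infinite with $|X|\ge|K_j|$ for all $j$, and put $\lambda=|R(X)|$. Each $R(X+K_j)$ has cardinality $\lambda$. Hence $|X|+|F(\bar\lambda)|=\lambda$. ∎

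We do not claim that tameness is necessary for (3) outside this class of signatures.

We now turn to targets. Let $A$ be a monad. Since $A\cdot R$ is the free $R$-module on the functor $A$, an action $r$ of $A\cdot\Theta$ in $R$ amounts to a natural transformation $f=r\circ A\eta:A\to R$. This is a monad morphism exactly when
$$r\circ\eta^AR=1\qquad\text{and}\qquad r\circ\mu^AR=r\circ Ar .$$
As in [5, Section 6.3], these two equations with target $\Theta$ define a 2-signature $\Upsilon_A$. Its category of models is $A/\mathsf{Mon}$.

**Theorem 13.** *For any 1-signature $T$, the following are equivalent:*

1. *$T$ is separated;*
2. *for every monad $A$, every satisfiable extension of $\Upsilon_A$ by equations with target $T$ has an initial model $q:A\to B$, and $q$ is surjective.*

*If $T$ preserves injective monad morphisms, the equivalence remains true when surjectivity of $q$ is omitted from (2).*

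*Proof.* (1)⇒(2). Let $B(X)$ be the quotient of $A(X)$ which identifies two terms when every model $f:A\to R$ identifies them. Substitution descends to $B$, because $f(t[\sigma])=f(t)[f\sigma]$. So the projection $q:A\to B$ is a surjective monad morphism, through which every model factors uniquely. These factorizations form a separating family. By Proposition 8, $q$ is itself a model, hence the initial one.

(2)⇒(1). Let $(f_i:A\to R_i)$ be separating, and let $t_1,t_2\in T(A)(X)$ be identified by every $T(f_i)$. For a model $(R,f)$ of $A\cdot\Theta$, let $U(R,f)$ be the product module $R^X$ if $f$ is a monad morphism, and $\emptyset$ otherwise. This is functorial, since monad morphisms compose. Define $e_1,e_2:U\to T$ by
$$e_k(\sigma)=T(f)(t_k)[\sigma]\qquad(\sigma:X\to R(Y)).$$
These maps are linear, and natural in $(R,f)$. Taking $\sigma=\eta$ shows that a monad morphism $f$ satisfies this equation if and only if $T(f)t_1=T(f)t_2$.

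Each $f_i$ is therefore a model, so the extension is satisfiable. Let $q$ be its initial model. Every $f_i$ factors through $q$, so $q$ is injective. If $q$ is also surjective, or if $T$ preserves injections, then $T(q)$ is injective. Since $T(q)t_1=T(q)t_2$, we get $t_1=t_2$. ∎

When $A$ is $\lambda$-small for arbitrarily large $\lambda$, for instance when $A$ is finitary, $A\cdot\Theta$ is tame. So if a target preserves injections but fails to be separated at such an $A$, it cannot be allowed in Theorem 11.

### 4.4 Modularity

A colimit of 2-signatures consists of the colimit of the 1-signatures together with all the equations, transported by restricting models along the coprojections. A pushout square of effective 2-signatures induces a pushout square of initial models in the total category of models. Both facts are from [5, Section 4.3].

**Corollary 14.** *The 2-signatures with ranked 1-signature and separated equations are closed under small colimits. If the pushout of a span of such 2-signatures is satisfiable, then all four 2-signatures are effective, and their initial models form a pushout square in the total category of models.*

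*Proof.* The colimit 1-signature is ranked by Proposition 4(5). Restricting models does not change the underlying monad morphisms, so transported equations remain separated. A model of the pushout restricts to a model of each of the other three 2-signatures. Theorem 11 therefore applies to all four. ∎

Here "ranked" cannot be replaced by "tame". There are functors $F$ and $G$ which generate free monads while $F+G$ does not [3, Example VIII.17]. Then $F\cdot\Theta$ and $G\cdot\Theta$ are tame by Theorem 12, but their coproduct is not effective.

## 5 Proof of Theorem 11

The technical core is the following Löwenheim–Skolem property.

**Lemma 15.** *If $\Sigma$ is $\lambda$-tame, every model of $\Sigma$ has a $\lambda$-small submodel.*

We first deduce the theorem from it, then establish two auxiliary results, and finally prove the lemma.

**Proposition 16.** *Suppose that for each set $X$ there is an infinite cardinal $b(X)$ such that every model of $\Sigma$ has a submodel $S$ with $|S(X)|\le b(X)$. Then every nonempty closed class $\mathcal K$ of models has an initial object, and this object is minimal.*

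*Proof.* The class $\mathcal K$ is closed under submodels and nonempty small products. Let $\mathcal D$ be the full subcategory of its minimal models. It is nonempty by Lemma 1(2). Every $R\in\mathcal D$ satisfies $|R(X)|\le b(X)$ for all $X$.

Let $L(X)$ consist of the families $(t_R\in R(X))_{R\in\mathcal D}$ compatible with all morphisms of $\mathcal D$. Although $\mathcal D$ is large, we claim that $|L(X)|\le b(X)$.

Otherwise, take $Z\subseteq L(X)$ of cardinality $b(X)^+$. For each pair of distinct elements of $Z$, choose a member of $\mathcal D$ at which they differ. Let $R_0$ be the least submodel of the product of this small family. Then $R_0$ lies in $\mathcal D$ and maps to each chosen model. By compatibility, $t\mapsto t_{R_0}$ is injective on $Z$. This contradicts $|R_0(X)|\le b(X)$.

We may thus replace each $L(X)$ by a small set in bijection with it. Componentwise variables and substitution make $L$ a monad, and make the projections $\pi_R$ monad morphisms. Writing $r_R$ for the action of $R$, define
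$$\ell(z)=\big(r_R(\Sigma(\pi_R)z)\big)_{R\in\mathcal D}\qquad(z\in\Sigma(L)(X)).$$
This family is compatible, because for $f:R\to S$ in $\mathcal D$,
$$fr_R\Sigma(\pi_R)=r_S\Sigma(f\pi_R)=r_S\Sigma(\pi_S).$$
The map $\ell$ is linear because its components are. So $(L,\ell)$ is a model, and $(\pi_R)_R$ is a separating family of model morphisms. Hence $L\in\mathcal K$.

Let $L_0\in\mathcal K$ be the least submodel of $L$. Any $M\in\mathcal K$ has its least submodel $M_0$ in $\mathcal D$. This gives a morphism $L_0\to L\to M_0\to M$, which is unique by Lemma 1(3). ∎

*Proof of Theorem 11.* An effective 2-signature is satisfiable. Conversely, suppose $(\Sigma,E)$ satisfiable. Its models form a nonempty closed class by Proposition 8.

Given $X$, choose $\lambda\ge|X|$ such that $\Sigma$ is $\lambda$-tame. By Lemma 15, every model has a submodel $S$ with $|S(X)|\le|S(\lambda)|\le\lambda$. Proposition 16 now provides a minimal initial model. Being minimal, it is $\lambda$-small whenever Lemma 15 applies. ∎

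**Remark 17.** Proposition 16 also applies when $\Sigma$ is effective and preserves surjections. Indeed, factor the morphism from the initial model $\hat\Sigma$ to $(R,r)$ as a surjection $q$ followed by an inclusion $\iota:S\hookrightarrow R$. Then $r\Sigma(\iota)\Sigma(q)$ takes values in $S$, and $\Sigma(q)$ is surjective. So $S$ is a submodel, with $|S(X)|\le|\hat\Sigma(X)|$. Thus the technical lemma of [5, Section 5] also extends to all satisfiable families of separated equations.

We now prepare the proof of Lemma 15. Call a functor $H$ **$\lambda$-ary** if $H(\emptyset)=\emptyset$ and every element of $H(X)$ comes from $H(Y)$ for some $Y\subseteq X$ with $|Y|\le\lambda$. Functors that are both $\lambda$-ary and $\lambda$-small are closed under coproducts of at most $\lambda$ terms. The next fact is known [17]; we include the argument for the bound.

**Proposition 18.** *A $\lambda$-ary, $\lambda$-small functor $H$ generates a $\lambda$-small free monad $H^*$. Here "free" means that monad morphisms $H^*\to R$ correspond, by restriction, to natural transformations $H\to R$.*

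*Proof.* For a set $X$, consider the chain $W_0=\emptyset$, $W_{\alpha+1}=X+H(W_\alpha)$, with colimits at limit ordinals. As $H(\emptyset)=\emptyset$, the functor $H$ preserves all injections. So all connecting maps are injective.

Every subset of $W_{\lambda^+}$ of size at most $\lambda$ lies in an earlier stage. Hence $W_{\lambda^+}\to X+H(W_{\lambda^+})$ is also surjective. A stage at which this chain converges is the free $H$-algebra on $X$ [1]. The monad of free $H$-algebras is the free monad on $H$ [8].

Now take $X=\lambda$, and choose an injection $a:\lambda+H(\lambda)\to\lambda$. Define a cocone $w_\alpha:W_\alpha\to\lambda$ by $w_{\alpha+1}=a\circ(\lambda+H(w_\alpha))$, using the induced map at $0$ and at limits. By induction every $w_\alpha$ is injective. Thus $|H^*(\lambda)|\le\lambda$. ∎

The following proposition turns the bound (N1) into a continuity property. Let $\theta$ be the cofinality of $\lambda$.

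**Proposition 19.** *Let $\Phi$ be a parametric functor satisfying (N1), and let $R$ be a monad. For each $i<\theta$, let $H_i$ be a $\lambda$-ary, $\lambda$-small functor with natural transformations $a_i:H_i\to R$ and $d_i:H_i\to I$. For $k\le\theta$, let*
$$p_k:P_k=\Big(\coprod_{i<k}H_i\Big)^*\longrightarrow R$$
*be the monad morphism induced by the $a_i$. Then*
$$\operatorname{im}\Phi(p_\theta)_\lambda=\bigcup_{k<\theta}\operatorname{im}\Phi(p_k)_\lambda .$$

*Proof.* Each $p_k$ factors through $p_\theta$, which gives one inclusion. For the other, fix $y\in\Phi(P_\theta)(\lambda)$.

Take $\lambda$ copies of each $H_i$, and form
$$Q=\Big(\coprod_{(i,\xi)\in\theta\times\lambda}H_i\Big)^* .$$
For a function $g:\theta\to\lambda$, let $j_g:P_\theta\to Q$ send $H_i$ identically to its copy $(i,g(i))$. Put $y_g=\Phi(j_g)(y)$.

By Proposition 18 and (N1), $|\Phi(Q)(\lambda)|\le\lambda$. So there are functions $(g_\alpha)_{\alpha<\lambda}$ such that every $y_g$ equals some $y_{g_\alpha}$. Let $(\delta_i)_{i<\theta}$ be an increasing sequence of ordinals below $\lambda$, cofinal in $\lambda$. For each $i<\theta$, choose
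$$h(i)\in\lambda\setminus\{g_\alpha(i):\alpha\le\delta_i\}.$$
This is possible because fewer than $\lambda$ values are excluded. Choose $\alpha$ such that $y_h=y_g$ for $g=g_\alpha$, and choose $k<\theta$ with $\delta_k\ge\alpha$. Then
$$h(i)\ne g(i)\quad\text{for all }i\ge k.$$

We define two monad morphisms on generators.

- The morphism $\pi:Q\to R$ is $a_i$ on the copy $(i,g(i))$, and $\eta d_i$ on all other copies of $H_i$.
- The morphism $m:P_\theta\to P_k$ is the inclusion of generators on $H_i$ if $h(i)=g(i)$, which implies $i<k$. It is $\eta d_i$ on $H_i$ otherwise.

Comparing on generators gives $\pi j_g=p_\theta$ and $\pi j_h=p_km$. Therefore
$$\Phi(p_\theta)(y)=\Phi(\pi)(y_g)=\Phi(\pi)(y_h)=\Phi(p_k)\big(\Phi(m)(y)\big).\qquad∎$$

*Proof of Lemma 15.* Let $\Sigma\subseteq\Phi$ with $\Phi$ $\lambda$-nice, and let $(R,r)$ be a model. We proceed in three steps:

1. construct a set $C\subseteq R(\lambda)$ of at most $\lambda$ terms;
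2. extend it to a submonad $S$ with $S(\lambda)=C$;
3. show that $S$ is a submodel.

*Step 1.* We define sets $C_k\subseteq R(\lambda)$ by recursion on $k<\theta$. Each will have size at most $\lambda$, and will be stable under $R(u)$ for all $u:\lambda\to\lambda$.

Given such a set $C_i$, put
$$G_i(X)=\{R(u)(t):t\in C_i,\ u:\lambda\to X\},\qquad H_i=G_i\times I.$$
Then $G_i$ is a subfunctor of $R$ with $G_i(\lambda)=C_i$, so $H_i$ is $\lambda$-small. It is also $\lambda$-ary: $H_i(\emptyset)=\emptyset$, and an element $(R(u)(t),x)$ comes from the subset $u(\lambda)\cup\{x\}$.

Let $a_i:H_i\to G_i\subseteq R$ and $d_i:H_i\to I$ be the projections. The image of $a_i$ at $\lambda$ is $C_i$. The factor $I$ is present only to provide $d_i$.

Once $C_i$ is defined for all $i<k$, we have $p_k:P_k\to R$ as in Proposition 19. Put
$$C_k=\operatorname{im}(p_k)_\lambda\ \cup\ r_\lambda\big(\Sigma(R)(\lambda)\cap\operatorname{im}\Phi(p_k)_\lambda\big).\tag{1}$$
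This set has size at most $\lambda$, by Proposition 18 and (N1). It is stable under renaming, being the value at $\lambda$ of a subfunctor of $R$. This completes the recursion.

Let $C=\bigcup_{k<\theta}C_k$, so that $|C|\le\lambda$. Write $p:P\to R$ for $p_\theta$. Each $a_k$ factors through $p$, so $C\subseteq\operatorname{im}p_\lambda$. Proposition 19 for $\Theta$, together with (1), gives the reverse inclusion. Hence
$$C=\operatorname{im}p_\lambda.\tag{2}$$
Proposition 19 for $\Phi$, together with (1), gives
$$r_\lambda\big(\Sigma(R)(\lambda)\cap\operatorname{im}\Phi(p)_\lambda\big)\subseteq C.\tag{3}$$

*Step 2.* Define
$$S(X)=\{t\in R(X): t[\sigma]\in C\text{ for all }\sigma:X\to C\}.$$
Variables belong to $S$. For $t\in S(X)$, $\tau:X\to S(Y)$ and $\sigma:Y\to C$, we have
$$t[\tau][\sigma]=t\big[x\mapsto\tau(x)[\sigma]\big]\in C.$$
So $S$ is a submonad of $R$. Call its inclusion $\iota$.

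By (2), every $\sigma:X\to C$ lifts to some $\tilde\sigma:X\to P(\lambda)$. For $t\in P(X)$ we then have $p(t)[\sigma]=p(t[\tilde\sigma])\in C$. So $p=\iota q$ for a monad morphism $q:P\to S$. In particular, $C\subseteq S(\lambda)$.

Conversely, $\eta_\lambda$ takes values in $C$ by (2). So every $t\in S(\lambda)$ satisfies $t=t[\eta_\lambda]\in C$. Thus $S(\lambda)=C$, and $q$ is a $\lambda$-surjective morphism between $\lambda$-small monads.

*Step 3.* By (N2), $\Phi(q)_\lambda$ is surjective. Hence $\operatorname{im}\Phi(\iota)_\lambda=\operatorname{im}\Phi(p)_\lambda$. As $\Sigma(\iota)$ is a restriction of $\Phi(\iota)$, it follows from (3) that
$$r(\Sigma(\iota)w)\in C\quad\text{for all }w\in\Sigma(S)(\lambda).\tag{4}$$

Now let $X$ be any set, $z\in\Sigma(S)(X)$, and $\sigma:X\to C=S(\lambda)$. Then $z[\sigma]\in\Sigma(S)(\lambda)$. By linearity and (4),
$$r(\Sigma(\iota)z)[\sigma]=r\big(\Sigma(\iota)(z[\sigma])\big)\in C .$$
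Hence $r(\Sigma(\iota)z)\in S(X)$. So $S$ is a $\lambda$-small submodel of $R$. ∎

## 6 Examples of tame 2-signatures

This section applies Theorem 11 to specifications that are not algebraic.

### 6.1 Conditional equations and least fixpoints

A **conditional equation** consists of a family of equations, its premises, and one more equation, its conclusion, all with the same source $U$. Let $U_0\subseteq U$ be the joint equalizer of the premises. A model validates the implication exactly when it satisfies the conclusion restricted to $U_0$. Theorem 11 allows any source, so it covers every conditional equation with a separated conclusion.

For instance, take operations $\vee:\Theta^2\to\Theta$ and $\mathsf{fix}:\Theta'\to\Theta$, together with a set $\Omega$ of finitary first-order operations. Write $t\le u$ for $t\vee u=u$. Let $\Upsilon_{\mathsf{lfp}}$ impose the semilattice laws, monotonicity of the operations in $\Omega$, and
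$$t[*\mapsto\mathsf{fix}(t)]=\mathsf{fix}(t),\qquad\qquad t[*\mapsto u]\le u\ \Longrightarrow\ \mathsf{fix}(t)\le u .$$
All conclusions have target $\Theta$, so $\Upsilon_{\mathsf{lfp}}$ is effective.

The last rule, Park's induction rule, is not elementary. Its source is empty at the model of syntax trees, since no tree $u$ equals $v\vee u$. It is nonempty at the terminal model. Yet the morphism between these two models is surjective, because $\mathsf{fix}(*)$ is a closed term.

### 6.2 Presentable signatures

By Example 5, Theorem 11 includes the effectiveness of presentable 1-signatures, proved in [6]. In [5, Section 6.2], the presentable examples are treated by exhibiting algebraic 2-signatures with the same models. This cannot be done in general.

**Proposition 20.** *There is a presentable 1-signature whose category of models is not isomorphic, over $\mathsf{Mon}$, to that of any algebraic 2-signature.*

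*Proof.* Let $q:M\to Q$ be a surjective monad morphism, with kernel pair $p_1,p_2:K\to M$. The models of an algebraic 2-signature $(\Sigma,E)$ have the following property:

> If $K$ and $M$ carry models for which $p_1$ and $p_2$ are morphisms, then $Q$ carries a model for which $q$ is a morphism.

Indeed, $\Sigma$ preserves pullbacks and surjections. So $\Sigma(q)$ is the pointwise coequalizer of $\Sigma(p_1)$ and $\Sigma(p_2)$, and the action of $M$ descends to $Q$. The resulting map is linear because substitutions lift along $q$. The equations hold in $Q$ because their sources preserve surjections.

Now let $\Pi=1+_N1$, with $N$ as in Section 4.2. It is a quotient of $1+1$, hence presentable. A model of $\Pi$ is a monad with two closed terms $a,b$, which must be equal if the monad has a mean.

Let $M$ be the monad of terms built from $a$, $b$ and one binary symbol. Let $Q$ be its quotient making this symbol commutative and idempotent. The monad $M$ has no mean, and neither has $K$, which maps to $M$. So both are models, $K$ with the constants $(a,a)$ and $(b,b)$, and $p_1,p_2$ are morphisms.

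But $Q$ has a mean. Moreover $q(a)\ne q(b)$, as one sees by interpreting terms in $(\{0,1\},\max)$ with $a=0$ and $b=1$. So the displayed property fails for $\Pi$. ∎

### 6.3 Signatures over finitary monads

Let $H$ assign functorially a finitary $A$-module $H(A)$ to each finitary monad $A$. Assume that $A\mapsto H(A)(n)$ is an accessible functor for each $n\in\mathbb N$. This holds for the finitary pointed strong endofunctors used in [11, 13], but we require no strength. Models and separated equations are defined as before, using finitary monads only.

**Proposition 21.** *$H$ extends to a ranked 1-signature. Every satisfiable family of separated equations over $H$ has an initial finitary model.*

*Proof.* For a monad $R$, let $R_f\subseteq R$ consist of the terms coming from finite sets of variables. It is a finitary submonad, and it contains the image of every natural transformation from a finitary functor to $R$. Define $\Sigma(R)$ as the coequalizer of the two maps
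$$H(R_f)\cdot R_f\cdot R\rightrightarrows H(R_f)\cdot R$$
given by substitution in $H(R_f)$ and in $R$. For finitary $R$, this coequalizer is $H(R)$.

As a parametric functor, $\Sigma$ is a quotient of $R\mapsto\coprod_nH(R_f)(n)\times R^n$. By accessibility, $R\mapsto H(R_f)(n)$ is a quotient of a small coproduct of functors $R\mapsto\mathsf{Mon}(A,R)$ with $A$ finitary. A morphism $A\to R$ is determined by its component at $\omega$. So $\mathsf{Mon}(A,R)$ embeds naturally into $R(\omega)^{A(\omega)}$. By Example 5 and Proposition 4(5), $\Sigma$ is ranked.

For any model $R$ of $\Sigma$, the submonad $R_f$ is a submodel, since $\Sigma(R_f)$ is finitary. The models $R$ for which $R_f$ satisfies the given equations form a nonempty closed class. By Proposition 8 and Theorem 11, this class has a minimal initial object $B$. Minimality gives $B=B_f$. ∎

### 6.4 Binders of unbounded arity

We use a functor of the kind considered in [3, Example VIII.17]. Define cardinals by recursion on all ordinals:
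$$\nu_\alpha=\aleph_0+\sup_{\beta<\alpha}\kappa_\beta,\qquad \kappa_\alpha=(2^{\nu_\alpha})^+.$$
Let $F(X)$ consist of $\emptyset$ and of the subsets of $X$ whose cardinality is some $\kappa_\alpha$. Put $F(u)(Z)=u(Z)$ if $u$ is injective on $Z$, and $F(u)(Z)=\emptyset$ otherwise.

The functor $F$ is not accessible, since the element $\kappa_\alpha\in F(\kappa_\alpha)$ comes from no smaller set. However, for $\lambda=2^{\nu_\alpha}$, every member of $F(\lambda)$ has size at most $\nu_\alpha$. So $|F(\lambda)|\le\lambda^{\nu_\alpha}=\lambda$. By Proposition 4, the 1-signature
$$\Theta^2+\Theta'+\Theta\cdot\Theta+F\cdot\Theta'$$
is tame.

It describes the lambda calculus with explicit flattening and with an operator binding one variable in sets of terms of unbounded size. By Theorem 11, it has an initial model modulo $\beta$, $\eta$, and any family of conditional equations between terms.

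### 6.5 Colimits of monads

Let $(A_i)$ be a small diagram of monads which are simultaneously $\lambda$-small for arbitrarily large $\lambda$. Then $\coprod_iA_i\cdot\Theta$ is tame. Take the coproduct of the $\Upsilon_{A_i}$. For each arrow $A_i\to A_j$, add the equation $A_i\cdot\Theta\rightrightarrows\Theta$ saying that the two actions are compatible.

The models are the cocones of the diagram, so Theorem 11 provides a colimit. Thus Adámek's colimit theorem [2, Section 3], over $\mathsf{Set}$, is a first-order instance of our result.

## 7 Recursion

As in [5, Section 7], initiality gives a way to define monad morphisms. To map the initial model of $(\Sigma,E)$ to a monad $R$, one equips $R$ with an action of $\Sigma$ and checks $E$. We illustrate this on $\Upsilon_{\mathsf{lfp}}$.

Let $D$ be a complete lattice with a monotone interpretation of each operation in $\Omega$. Let $R(X)$ be the set of monotone maps $D^X\to D$. This is a monad, with projections as variables and composition as substitution.

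Interpret $\vee$ and $\Omega$ pointwise. For $t\in R(X+\{*\})$ and $v\in D^X$, let $\mathsf{fix}(t)(v)$ be the least fixpoint of $d\mapsto t(v,d)$. This is monotone in $v$ and commutes with substitution. By the Knaster–Tarski theorem, it is also the least $d$ with $t(v,d)\le d$, so Park's rule holds.

Hence $R$ is a model of $\Upsilon_{\mathsf{lfp}}$. The initial morphism is the interpretation of fixpoint expressions in $D$, and it commutes with substitution by construction.
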